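\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[Weak Fano bundles on del Pezzo $3$-folds of degree $4$]{A short proof of the classification of rank two weak Fano bundles on del Pezzo threefolds of degree four}
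\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukuoka, Hara and Ishikawa showed that rank two weak Fano bundles on a smooth intersection of two quadrics in $\P^{5}$ fall into seven types, all of which occur. We give a short proof of their theorem, based on a criterion that tests global generation on lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A vector bundle is \emph{weak Fano} if the anti-canonical divisor of its projectivization is nef and big. This notion is due to Langer \cite{Langer} and extends that of a Fano bundle \cite{SW}. In rank $2$, over a Fano $3$-fold of Picard rank $1$, such bundles give weak Fano $4$-folds of Picard rank $2$.

Ishikawa \cite{Ishikawa} classified them on cubic $3$-folds. Fukuoka, Hara and Ishikawa \cite{FHI1} then treated del Pezzo $3$-folds of degree $4$. There one meets weak Fano bundles $\mcE$ with $(c_{1},c_{2})=(0,3)$, for which $\mcE(1)$ is globally generated without being $0$-regular. These bundles account for most of the difficulty of the classification. The purpose of this article is to handle them by elementary cohomological arguments.

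\subsection{The known proof}
The proof in \cite{FHI1} has two substantial parts.

The first is the global generation of $\mcE(1)$ when $c_{1}(\mcE)=0$. It is deduced from a theorem on nef bundles with anti-canonical determinant \cite[Theorem~1.7]{FHI1}, whose proof uses smooth ladders on weak Mukai manifolds, base loci on K3 surfaces, degree bounds for elliptic curves, and varieties of minimal degree. The sequels \cite{FHI2,FHI3} rely on the same theorem.

The second is the existence of the bundles with $c_{2}=3$. Mukai's technique and Atiyah's theory of bundles on elliptic curves show that an elliptic septic without trisecants is cut out by quadrics \cite[Proposition~5.2]{FHI1}. Such a septic is then obtained by smoothing a reducible curve.

\subsection{Main Result}
We give a new proof of the full classification, including existence.

\begin{thm}[{\cite[Theorem~1.1]{FHI1}}]\label{mthm}
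Let $X \subset \P^{5}$ be a smooth complete intersection of two quadrics. A normalized rank $2$ bundle $\mcE$ on $X$ is weak Fano exactly when it belongs to the following list.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mcO_{X} \oplus \mcO_{X}(-1)$.
\item $\mcO_{X} \oplus \mcO_{X}$.
\item $\mcO_{X}(1) \oplus \mcO_{X}(-1)$.
\item The non-split extension of $\mcI_{L}$ by $\mcO_{X}$, for a line $L \subset X$.
\item The non-split extension of $\mcI_{C}$ by $\mcO_{X}(-1)$, for a smooth conic $C \subset X$.
\item The non-split extension of $\mcI_{C}(1)$ by $\mcO_{X}(-1)$, for a non-degenerate smooth elliptic curve $C \subset X$ of degree $6$.
\item The non-split extension of $\mcI_{C}(1)$ by $\mcO_{X}(-1)$, for a non-degenerate smooth elliptic curve $C \subset X$ of degree $7$ cut out by quadrics.
\end{enumerate}
In \textup{(iv)--(vii)} the relevant $\Ext^{1}$ is one-dimensional. All seven types occur on every such $X$.
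\end{thm}

Our proof uses none of the tools listed in the previous subsection, and no result of \cite{FHI1} is assumed. We do not reprove \cite[Theorem~1.7]{FHI1}, which also covers other ranks and other $3$-folds; the point is that Theorem~\ref{mthm} does not need it.

\subsection{Key results for proving Theorem~\ref{mthm}}
The first step is a numerical reduction, essentially as in \cite[\S\S 2--3]{FHI1}.

\begin{prop}\label{prop-num}
Let $\mcE$ be a normalized rank $2$ weak Fano bundle on $X$. Then either $\mcE$ is of one of the types \textup{(i)--(v)}, or
\begin{equation}\label{eq-num}
c_{1}=0,\quad c_{2} \in \{2,3\},\quad h^{0}(\mcE)=0,\quad h^{1}(\mcE)=c_{2}-2,\quad h^{0}(\mcE(1))=12-2c_{2}.
\end{equation}
\end{prop}

The simplification comes from the next two statements.

\begin{prop}\label{prop-van}
If a vector bundle $\mcE$ on $X$ satisfies $h^{0}(\mcE(1))+2h^{1}(\mcE) \leq 8$, then $H^{1}(\mcE(-1))=0$.
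\end{prop}

\begin{thm}\label{thm-lines}
Let $\mcF$ be a coherent sheaf on $\P^{n}$, $n \geq 2$, such that
\[h^{1}(\mcF(-1)) \leq 1 \quad\text{and}\quad H^{i}(\mcF(-i))=0 \text{ for all } i \geq 2.\]
If $\mcF|_{L}$ is globally generated for every line $L \subset \P^{n}$, then $\mcF$ is globally generated.
\end{thm}

\subsection{Outline of the proof and related work}
For a bundle satisfying \eqref{eq-num}, the sum in Proposition~\ref{prop-van} is exactly $8$. By Serre duality, $\mcE(1)$ then satisfies the cohomological hypotheses of Theorem~\ref{thm-lines}. Being nef, it is globally generated on lines, and hence on $X$. A general section vanishes on the required elliptic curve.

For existence, we take the bundle attached to the union of a rational quartic with a conic or a twisted cubic, meeting at two points. Theorem~\ref{thm-lines} applies directly to this bundle, so no smoothing is needed.

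Apart from \cite[Proposition~5.2]{FHI1}, the closest precedent for Theorem~\ref{thm-lines} that we know is due to Gruson and Skiti \cite{GS} (see \cite[\S 5]{ACM}): for a $3$-instanton $\mcE$ on $\P^{3}$, the bundle $\mcE(2)$ is globally generated if and only if $\mcE$ has no jumping line of order $3$. Our proof chases cohomology through a complex that is exact off a curve, a device of Gruson, Lazarsfeld and Peskine \cite{GLP} (see \cite[Appendix~B]{Laz}). Proposition~\ref{prop-van} borrows the count of decomposable bivectors from the classical proof of the Castelnuovo--de Franchis inequality. The idea of using a reducible curve with one component in a hyperplane section comes from \cite[Lemma~6.2]{Beauville} and \cite[\S 5]{FHI1}, where that component is elliptic and the curve is smoothed.

\subsection{Organization of this article}
Proposition~\ref{prop-num} is proved in \S\ref{sec-num}, and Proposition~\ref{prop-van} and Theorem~\ref{thm-lines} in \S\ref{sec-gg}. The characterization part of Theorem~\ref{mthm} is completed in \S\ref{sec-char}, and the existence part in \S\ref{sec-ex}.

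\begin{NaC}
The ground field is $\C$, and $\P_{X}(\mcE)=\Proj\Sym\mcE$. Throughout, $X$ is as in Theorem~\ref{mthm}, $H_{X}$ is its hyperplane class, and $\mcI_{Z}$ is the ideal sheaf of $Z$ in $X$. We have $\Pic X=\Z H_{X}$, $H_{X}^{3}=4$, $\omega_{X}=\mcO_{X}(-2)$, and $H^{1}(\mcO_{X}(j))=H^{2}(\mcO_{X}(j))=0$ for all $j$. ``Cut out by quadrics'' is meant scheme-theoretically; for $Z \subset X$ it is equivalent to the global generation of $\mcI_{Z}(2)$.

Since $X$ contains no surface of degree at most $2$, it meets every $3$-plane of $\P^{5}$ in a curve. Applying this to embedded tangent spaces shows that only finitely many lines of $X$ pass through any given point.

For a rank $2$ bundle $\mcE$ on $X$, we define integers $c_{1},c_{2},\delta$ by
\[\det\mcE=\mcO_{X}(c_{1}),\qquad c_{2}=c_{2}(\mcE).H_{X},\qquad \delta=c_{2}-c_{1}^{2}.\]
Twisting does not change $\delta$. We call $\mcE$ \emph{normalized} if $c_{1} \in \{0,-1\}$.

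Besides Riemann--Roch and Serre duality, we use the following standard theorems.
\begin{itemize}
\item (Kawamata--Viehweg \cite[Theorem~4.3.1]{Laz}) If $D$ is a nef and big divisor on a smooth projective variety $M$, then $H^{i}(K_{M}+D)=0$ for $i>0$.
\item (Le Potier \cite[Theorem~7.3.5]{Laz}) If $\mcF$ is an ample bundle of rank $r$ on $X$, then $H^{i}(\omega_{X} \otimes \mcF)=0$ for $i \geq r$.
\item (Mumford \cite[Theorem~1.8.3]{Laz}) A coherent sheaf $\mcF$ on $\P^{n}$ with $H^{i}(\mcF(-i))=0$ for all $i \geq 1$ is globally generated.
\item (Bertini) The zero scheme of a general section of a globally generated rank $2$ bundle on $X$ is empty or a smooth curve.
\item (Hartshorne--Serre \cite{Arrondo}) If $Z \subset X$ is a locally complete intersection curve with $\omega_{Z} \simeq \mcO_{Z}(d-2)$, then there is an exact sequence $0 \to \mcO_{X} \to \mcF \to \mcI_{Z}(d) \to 0$ with $\mcF$ locally free. (The hypothesis $H^{2}(\mcO_{X}(-d))=0$ always holds on $X$.)
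\end{itemize}
In the last situation, duality gives
\[\Ext^{1}(\mcI_{Z}(d),\mcO_{X}) \simeq H^{2}(\mcI_{Z}(d-2))^{\vee} \simeq H^{1}(\omega_{Z})^{\vee} \simeq H^{0}(\mcO_{Z}).\]
For a line, a smooth conic and a smooth elliptic curve, we have $d=0,1,2$ respectively and this space is $\C$. This proves the assertion on $\Ext^{1}$ in Theorem~\ref{mthm}. It also shows that an extension as in (iv)--(vii) is non-split if and only if it is locally free.
\end{NaC}

\section{Numerical bounds: Proof of Proposition~\ref{prop-num}}\label{sec-num}

For a rank $2$ bundle $\mcE$ on $X$, let $\pi \colon M=\P_{X}(\mcE) \to X$ be the projection, $\xi$ the tautological class, and $H=\pi^{\ast}H_{X}$. Put
\[A:=-\tfrac{1}{2}K_{M}=\xi+\left(1-\tfrac{c_{1}}{2}\right)H.\]

\begin{lem}\label{lem-num}
For every rank $2$ bundle $\mcE$ on $X$, normalized or not, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
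\item $A^{4}=4(4-\delta)$.
\item If $A$ is nef and $H^{0}(\mcE) \neq 0$, then $4-3\delta+\frac{c_{1}}{2}(12-\delta) \geq 0$.
\item $\chi(\mcE)=\frac{4}{3}t^{3}+(\frac{2}{3}-\delta)t$, where $t=1+\frac{c_{1}}{2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\zeta=\xi-\frac{c_{1}}{2}H$, so that $A=\zeta+H$. The Grothendieck relation reads $\zeta^{2} \equiv -\frac{\delta}{4}H^{2}$. Together with $\zeta.H^{3}=4$ and $H^{4}=0$, it gives
\[A^{3}.\zeta=4-3\delta,\qquad A^{3}.H=12-\delta.\]
Adding these gives (1), and (2) is the inequality $A^{3}.\xi \geq 0$. For (3), apply Riemann--Roch with $\ch(\mcE)=e^{c_{1}H_{X}/2}(2-\frac{\delta}{4}H_{X}^{2})$ and $\td(X)=e^{H_{X}}(1+\frac{1}{12}H_{X}^{2})$.
\end{proof}

\begin{lem}\label{lem-conic}
If a curve $C \subset X$ of degree $2$ lies in a plane $P$, then $\mcI_{C}(1)$ is globally generated.
\end{lem}
\begin{proof}
As $P \not\subset X$, some quadric $Q \supset X$ does not contain $P$. Then $C \subset P \cap X \subset P \cap Q$. The conic $P \cap Q$ has degree $2$ and no embedded points, so both inclusions are equalities.
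\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-num}]
\textit{Step 1. The case $H^{0}(\mcE) \neq 0$.}
Let $a \geq 0$ be maximal with $H^{0}(\mcE(-a)) \neq 0$, and put $s=a-\frac{c_{1}}{2}$. A non-zero section of $\mcE(-a)$ gives
\[0 \to \mcO_{X}(a) \to \mcE \to \mcI_{Z}(c_{1}-a) \to 0,\]
where $Z$ is empty or a locally complete intersection curve, and $\deg Z=\delta+4s^{2}$. Take a smooth curve $D \subset X$ disjoint from $Z$. The quotient $\mcE|_{D} \to \mcO_{D}(c_{1}-a)$ defines a curve in $M$ of $A$-degree $(1-s)\deg D$. Hence $s \in \{0,\frac{1}{2},1\}$. Lemma~\ref{lem-num}~(2), applied to $\mcE(-a)$, now reads
\[(3-s)\deg Z \leq 4(1-s)^{3}.\]
If $Z$ is empty, the sequence splits and $\mcE$ is of type (i), (ii) or (iii). Otherwise $s=0$ and $\deg Z=1$, so $Z$ is a line and $\mcE$ is of type (iv).

\smallskip
From now on assume $H^{0}(\mcE)=0$. Since $A$ is nef and $\pi$-ample, $\xi+2H=A+(1+\frac{c_{1}}{2})H$ is ample. By Le Potier's theorem, $H^{i}(\mcE(j))=0$ for $i \geq 2$ and $j \geq 0$. Together with $A^{4}>0$, this gives
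\begin{equation}\label{eq-chi}
\chi(\mcE)=-h^{1}(\mcE),\qquad h^{0}(\mcE(1)) \geq \chi(\mcE(1)),\qquad \delta \leq 3.
\end{equation}

\textit{Step 2. The case $c_{1}=-1$.}
Here $\chi(\mcE)=\frac{1-\delta}{2}$, so $\delta \in \{1,3\}$ by \eqref{eq-chi}. Thus $h^{0}(\mcE(1)) \geq \frac{11-3\delta}{2}>0$. Lemma~\ref{lem-num}~(2) for $\mcE(1)$ gives $7\delta \leq 20$. Hence $\delta=1$ and $h^{0}(\mcE(1)) \geq 4$.

As $H^{0}(\mcE)=0$, every non-zero section of $\mcE(1)$ vanishes on a curve $C$ of degree $\delta+1=2$, and
\[0 \to \mcO_{X} \to \mcE(1) \to \mcI_{C}(1) \to 0\]
is exact. Then $h^{0}(\mcI_{C}(1)) \geq 3$, so $C$ lies in a plane. By Lemma~\ref{lem-conic} and $H^{1}(\mcO_{X})=0$, the bundle $\mcE(1)$ is globally generated. For a general section, $C$ is therefore a smooth conic, and $\mcE$ is of type (v).

\smallskip
\textit{Step 3. The case $c_{1}=0$.}
Here $\delta=c_{2}$ and $\chi(\mcE)=2-c_{2}$, so \eqref{eq-chi} gives $h^{1}(\mcE)=c_{2}-2$ and $c_{2} \in \{2,3\}$. Since $\xi+H=A=K_{M}+3A$, the Kawamata--Viehweg theorem gives $H^{i}(\mcE(1))=H^{i}(M,A)=0$ for $i>0$. Hence $h^{0}(\mcE(1))=\chi(\mcE(1))=12-2c_{2}$.
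\end{proof}

\section{Global generation: Proofs of Proposition~\ref{prop-van} and Theorem~\ref{thm-lines}}\label{sec-gg}

\subsection{Proof of Proposition~\ref{prop-van}}
We show that every extension
\[0 \to \mcE(-1) \to \mcG \xrightarrow{p} \mcO_{X} \to 0\]
splits. Let $W$ be the image of $H^{0}(\mcG(1)) \to H^{0}(\mcO_{X}(1))$, so that $\dim W \geq 6-h^{1}(\mcE) \geq 2$. Choose lifts $s_{u} \in H^{0}(\mcG(1))$ depending linearly on $u \in W$. The section $us_{v}-vs_{u}$ of $\mcG(2)$ is killed by $p$, so we obtain a linear map
\[\mu \colon \textstyle\bigwedge^{2}W \to H^{0}(\mcE(1)),\qquad u \wedge v \mapsto us_{v}-vs_{u}.\]
The Grassmannian of $2$-dimensional subspaces of $W$ has dimension
\[2(\dim W-2) \geq 8-2h^{1}(\mcE) \geq h^{0}(\mcE(1)).\]
In its Pl\"ucker embedding, it therefore meets the linear space $\{\mu=0\}$. So there are linearly independent $u,v \in W$ with $us_{v}=vs_{u}$. The local sections $s_{u}/u$ and $s_{v}/v$ glue to a section of $\mcG$ outside the curve $X \cap \{u=v=0\}$. Since $\mcG$ is locally free, this section extends to $X$. Its image under $p$ is $1$, so the extension splits. \qed

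\subsection{Proof of Theorem~\ref{thm-lines}}

\begin{lem}\label{lem-Koszul}
Let $\mcG$ be a coherent sheaf on $\P^{n}$ with $H^{i}(\mcG(-i))=0$ for all $i \geq 2$. Let $L$ be a line and $W$ the space of linear forms vanishing on $L$. If $H^{1}(\mcG|_{L})=0$, then the multiplication map $W \otimes H^{1}(\mcG(-1)) \to H^{1}(\mcG)$ is surjective.
\end{lem}
\begin{proof}
Consider the Koszul complex with terms $\mcK_{i}=\bigwedge^{i}W \otimes \mcG(-i)$, and let $\mcB_{i} \subset \mcZ_{i} \subset \mcK_{i}$ be its boundaries and cycles. The complex is exact outside $L$, so $H^{j}(\mcZ_{i}/\mcB_{i})=0$ for $j \geq 2$. For $i \geq 1$ we have exact sequences
\begin{gather*}
0=H^{i+1}(\mcK_{i+1}) \to H^{i+1}(\mcB_{i}) \to H^{i+2}(\mcZ_{i+1}),\\
H^{i+1}(\mcB_{i}) \to H^{i+1}(\mcZ_{i}) \to H^{i+1}(\mcZ_{i}/\mcB_{i})=0.
\end{gather*}
By descending induction, $H^{i+1}(\mcZ_{i})=0$ for all $i \geq 1$. In particular $H^{2}(\mcZ_{1})=0$, so $H^{1}(\mcK_{1}) \to H^{1}(\mcB_{0})$ is surjective. The map $H^{1}(\mcB_{0}) \to H^{1}(\mcG)$ is also surjective, because $\mcG/\mcB_{0}=\mcG|_{L}$.
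\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lines}]
Suppose that $\mcF$ is not generated by global sections at a point $x$. Then there is a surjection $\mcF \to \C_{x}$ that kills $H^{0}(\mcF)$. Its kernel $\mcG$ satisfies
\[H^{1}(\mcG) \neq 0,\qquad h^{1}(\mcG(-1)) \leq 2,\qquad H^{i}(\mcG(-i))=0 \text{ for } i \geq 2.\]
Fix a non-zero linear functional $\varphi$ on $H^{1}(\mcG)$. The kernel of
\[H^{0}(\mcO_{\P^{n}}(1)) \to H^{1}(\mcG(-1))^{\vee},\qquad u \mapsto \bigl(\eta \mapsto \varphi(u\eta)\bigr)\]
has codimension at most $2$. Hence it contains the space $W$ of linear forms vanishing on some line $L$. The image of $W \otimes H^{1}(\mcG(-1)) \to H^{1}(\mcG)$ is killed by $\varphi$, so $H^{1}(\mcG|_{L}) \neq 0$ by Lemma~\ref{lem-Koszul}.

Now choose a linear form that vanishes at $x$ but not identically on $L$. Multiplication by it maps $\mcF(-1)$ into $\mcG$, and the induced map $\mcF(-1)|_{L} \to \mcG|_{L}$ has cokernel of finite length. Since $\mcF|_{L}$ is globally generated, we obtain a map $\mcO_{L}(-1)^{\oplus N} \to \mcG|_{L}$ with cokernel of finite length. This forces $H^{1}(\mcG|_{L})=0$, a contradiction.
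\end{proof}

\begin{cor}\label{cor-gg}
Let $\mcE$ be a rank $2$ bundle on $X$ with $c_{1}=0$ and $H^{0}(\mcE)=H^{1}(\mcE(-1))=0$. Then $\mcE(1)$ is globally generated in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $h^{1}(\mcE)=0$.
\item $h^{1}(\mcE) \leq 1$, and $\mcE(1)|_{L}$ is nef for every line $L \subset X$.
\end{enumerate}
\end{cor}
\begin{proof}
Regard $\mcF=\mcE(1)$ as a sheaf on $\P^{5}$. Since $\mcE^{\vee} \simeq \mcE$, Serre duality on $X$ gives
\[H^{2}(\mcF(-2)) \simeq H^{1}(\mcE(-1))^{\vee}=0,\qquad H^{3}(\mcF(-3)) \simeq H^{0}(\mcE)^{\vee}=0.\]
Thus (1) follows from Mumford's theorem. In case (2), the restriction of $\mcF$ to a line of $\P^{5}$ is either a nef bundle or a sheaf of finite length. It is globally generated in both cases, so Theorem~\ref{thm-lines} applies.
\end{proof}

\section{Characterization: Proof of the first part of Theorem~\ref{mthm}}\label{sec-char}

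\begin{lem}\label{lem-curve}
Let $\mcE$ be a vector bundle on $X$ fitting into an exact sequence
\begin{equation}\label{ex-Serre}
0 \to \mcO_{X} \to \mcE(1) \to \mcI_{C}(2) \to 0,
\end{equation}
where $C$ is a reduced curve. Then $\omega_{C} \simeq \mcO_{C}$ and $\deg C=c_{2}+4$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $H^{1}(\mcE(-1))=0$ if and only if $C$ is connected.
\item $H^{0}(\mcE)=0$ if and only if $C$ is non-degenerate, and in that case $h^{1}(\mcE)=\deg C-6$.
\end{enumerate}
\end{lem}
\begin{proof}
The curve $C$ is the zero scheme of a section of $\mcE(1)$, which gives its degree and, by adjunction, its dualizing sheaf. Hence $h^{0}(\mcO_{C}(1))=\deg C$ by Riemann--Roch. For $i=0,1$ and $j=-1,0$, the sequence \eqref{ex-Serre} gives $H^{i}(\mcE(j)) \simeq H^{i}(\mcI_{C}(j+1))$. Now (1) and (2) follow from $0 \to \mcI_{C} \to \mcO_{X} \to \mcO_{C} \to 0$.
\end{proof}

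\subsection{Every weak Fano bundle is on the list}\label{subsec-onlyif}
By Proposition~\ref{prop-num}, we may assume that $\mcE$ satisfies \eqref{eq-num}. Then
\[h^{0}(\mcE(1))+2h^{1}(\mcE)=(12-2c_{2})+2(c_{2}-2)=8,\]
so $H^{1}(\mcE(-1))=0$ by Proposition~\ref{prop-van}. The bundle $\mcE(1)$ is nef because $\xi+H=A$. By Corollary~\ref{cor-gg}~(2), it is globally generated.

A general section gives a sequence \eqref{ex-Serre} with $C$ smooth. By Lemma~\ref{lem-curve}, $C$ is a connected non-degenerate elliptic curve of degree $c_{2}+4$. It is cut out by quadrics, since $\mcI_{C}(2)$ is a quotient of $\mcE(1)$. So $\mcE$ is of type (vi) if $c_{2}=2$, and of type (vii) if $c_{2}=3$. \qed

\subsection{Every bundle on the list is weak Fano}\label{subsec-if}
Suppose that $\mcE$ is normalized, $\mcE(1)$ is globally generated, and $\delta \leq 3$. Then $A=(\xi+H)-\frac{c_{1}}{2}H$ is nef, and $A^{4}>0$ by Lemma~\ref{lem-num}~(1). Hence $\mcE$ is weak Fano.

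In the cases (i)--(vii) we have $\delta=-1,0,-4,1,1,2,3$ respectively, so it remains to check that $\mcE(1)$ is globally generated. This is clear for (i)--(iii). For (vi) it follows from Lemma~\ref{lem-curve} and Corollary~\ref{cor-gg}~(1). For (iv), (v) and (vii), $\mcE(1)$ is an extension of $\mcI_{L}(1)$, $\mcI_{C}(1)$ and $\mcI_{C}(2)$ respectively by a globally generated line bundle with vanishing $H^{1}$. These three sheaves are globally generated: the first obviously, the second by Lemma~\ref{lem-conic}, and the third by hypothesis. Hence so is $\mcE(1)$. \qed

\section{Existence: Proof of the second part of Theorem~\ref{mthm}}\label{sec-ex}

A smooth hyperplane section $S$ of $X$ is a quartic del Pezzo surface. Thus there is a blowing-up $\varepsilon \colon S \to \P^{2}$ of five points $p_{1},\ldots,p_{5}$, no three of them collinear, and $H_{X}|_{S}=3h-e_{1}-\cdots-e_{5}$. Here $h$ is the pull-back of a line and $e_{i}=\varepsilon^{-1}(p_{i})$. The classes $e_{1}$, $h-e_{1}$ and $h$ contain a line, a smooth conic and a twisted cubic. In particular, types (iv) and (v) occur by the Hartshorne--Serre correspondence, and types (i)--(iii) need no argument. We treat (vi) and (vii) together.

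\begin{lem}\label{lem-cycle}
For each $k \in \{2,3\}$, there is a connected non-degenerate nodal curve $C \subset X$ of degree $k+4$ such that $\omega_{C} \simeq \mcO_{C}$ and $L \cap C$ has length at most $2$ for every line $L \subset X$.
\end{lem}
\begin{proof}
\textit{Step 1. Choice of a hyperplane section.}
Let $T \subset X$ be a smooth conic if $k=2$, and a twisted cubic if $k=3$. Let $B$ be the curve cut out on $X$ by a $3$-plane containing $T$. A general hyperplane section $S$ of $X$ is smooth, meets $B$ in a finite set, and meets $T$ transversally in $k$ points. Moreover,
\begin{equation}\label{eq-nolines}
\text{no line contained in } S \text{ or in } B \text{ passes through a point of } S \cap T.
\end{equation}
Indeed, the lines in $B$ meet $T$ in finitely many points, which $S$ avoids. The lines of $X$ meeting $T$ form a family of dimension at most $1$, while containing a given line imposes two conditions on a hyperplane. So $S$ contains none of them.

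\smallskip
\textit{Step 2. Construction of $C$.}
Take distinct points $x_{1},x_{2} \in S \cap T$ and put $y_{i}=\varepsilon(x_{i})$. The preimage in $S$ of a line $\overline{p_{i}p_{j}}$ is a union of lines. So, by \eqref{eq-nolines}, the points $y_{1},y_{2}$ lie on no $\overline{p_{i}p_{j}}$, and in particular they are distinct. The line $\overline{y_{1}y_{2}}$ therefore contains at most one $p_{j}$. After renumbering, no three of $y_{1},y_{2},p_{1},p_{2}$ are collinear.

The conics through these four points form a pencil whose members meet transversally there and nowhere else. They give a pencil in $|2h-e_{1}-e_{2}|$ with base locus $\{x_{1},x_{2}\}$. As $S \cap B$ is finite, a general member $R$ is a smooth rational quartic with
\[R \cap B=R \cap T=\{x_{1},x_{2}\}\]
as sets. The class $H_{X}|_{S}-R=h-e_{3}-e_{4}-e_{5}$ is not effective. Hence $R$ spans the hyperplane of $S$ and is a rational normal quartic.

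Put $C=T \cup R$. This curve is non-degenerate because $T \not\subset S$. Since $T$ is transversal to $S$, it consists of two smooth rational curves meeting at two nodes, and so $\omega_{C} \simeq \mcO_{C}$.

\smallskip
\textit{Step 3. There are no trisecants.}
Suppose that a line $L \subset X$ meets $C$ in length at least $3$. As $\mcI_{T}\mcI_{R} \subset \mcI_{C}$, the lengths of $L \cap T$ and $L \cap R$ add up to at least $3$. Each is at most $2$, because rational normal curves are cut out by quadrics. So $L$ meets both curves, and meets one of them in length $2$. It then lies in the linear span of that one.

If that curve is $R$, then $L \subset S$, and $L$ contains a point of $S \cap T$. If it is $T$, then $L \subset B$, and $L$ contains a point of $R \cap B \subset S \cap T$. Both conclusions contradict \eqref{eq-nolines}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{mthm}]
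Let $C$ be as in Lemma~\ref{lem-cycle}. The Hartshorne--Serre correspondence gives a bundle $\mcE$ fitting into \eqref{ex-Serre}. By Lemma~\ref{lem-curve},
\[(c_{1},c_{2})=(0,k),\qquad H^{0}(\mcE)=H^{1}(\mcE(-1))=0,\qquad h^{1}(\mcE)=k-2 \leq 1.\]
Let $L \subset X$ be a line and $m \leq 2$ the length of $L \cap C$. Restricting the section in \eqref{ex-Serre} to $L$ gives
\[0 \to \mcO_{L}(m) \to \mcE(1)|_{L} \to \mcO_{L}(2-m) \to 0,\]
so $\mcE(1)|_{L}$ is nef. By Corollary~\ref{cor-gg}~(2), $\mcE(1)$ is globally generated. Since $\delta=k \leq 3$, the first paragraph of \S\ref{subsec-if} shows that $\mcE$ is weak Fano. As $c_{1}=0$ and $H^{0}(\mcE)=0$, it is not of any of the types (i)--(v). By \S\ref{subsec-onlyif}, it is of type (vi) for $k=2$ and of type (vii) for $k=3$.
\end{proof}

\end{document}
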